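\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{{\mathbb T^d}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\n}{\nabla}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\begin{document}
\title{Mean-field games for harvesting problems:\\ A short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kobeissi, Mazari-Fouquer \& Ruiz-Balet that their harvesting Mean Field Game (MFG) has a unique equilibrium when the fishing pressure is below a threshold independent of the time horizon. The Lasry--Lions monotonicity of the coupling is read off an exact identity for the ratio of two fish densities. The coefficients of this identity contain no derivatives, so the maximum principle is enough to control them. We also settle the case of sign-changing resources in dimension one, which the original statement includes: it is true for second-order systems and false for first-order ones.
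\end{abstract}

\section{Introduction}

\subsection{Scope of the paper}
In \cite{KMR}, Kobeissi, Mazari-Fouquer \& Ruiz-Balet model a fleet of fishermen competing for a fish population that diffuses and grows logistically. Their main theorem \cite[Theorem 2]{KMR} asserts that the equilibrium is unique for a small fishing pressure, whatever the time horizon. The difficulty is to show that the fish density depends monotonically on the distribution of fishermen. Their proof differentiates this dependence twice, introduces an adjoint state, proves time-uniform $C^2$ estimates for the state and the adjoint, and follows a time-dependent principal eigenvalue.

We replace these steps with one computation, the equation satisfied by $(\theta_1-\theta_2)^2/\theta_2$ when $\theta_1,\theta_2$ are two fish densities. It leads to a single inequality, \eqref{Eq:Master}, which gives uniqueness for the evolution and ergodic systems, of first or second order, as well as the long-time behaviour. The proof of uniqueness is Section \ref{Se:Proof}.

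Read literally, \cite[Theorem 2]{KMR} also covers some first-order situations in which uniqueness fails. We list them in Section \ref{Se:Results} and give counterexamples in Section \ref{Se:Sign}, on which Section \ref{Se:Proof} does not depend.

\subsection{The mean field game models}
Let $\T=\mathbb R^d/\mathbb Z^d$. The data are the diffusivities $\mu>0$ and $\nu\geq0$, the resources $K:\T\to\mathbb R$, the fishing pressure $\e>0$, an initial distribution $m_0\in\mathcal P(\T)$, and a smooth even kernel $\rho\geq0$ of integral one. The value function $u$, the distribution of fishermen $m$ and the fish density $\theta$ solve, in $(0,T)\times\T$,
\begin{equation}\tag{$\mathbf{MFG}$}\label{Eq:MFG}
\begin{cases}
-\partial_tu-\nu\Delta u-\frac12|\n u|^2=\rho\star\theta, & u(T)=0,\\
\partial_tm-\nu\Delta m+\n\cdot(m\n u)=0, & m(0)=m_0,\\
\partial_t\theta-\mu\Delta\theta=\theta(K-\e\rho\star m-\theta), & \theta(0)=\theta_0.
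\end{cases}
\end{equation}
The ergodic system, with the additional unknown $\bar\lambda\in\mathbb R$, is
\begin{equation}\tag{$\mathbf{MFG}_{\rm ergo}$}\label{Eq:Ergo}
\begin{cases}
\bar\lambda-\nu\Delta\bar u-\frac12|\n\bar u|^2=\rho\star\bar\theta, & \int\bar u=0,\\
-\nu\Delta\bar m+\n\cdot(\bar m\n\bar u)=0, & \bar m\in\mathcal P(\T),\\
-\mu\Delta\bar\theta=\bar\theta(K-\e\rho\star\bar m-\bar\theta), & \bar\theta\geq0,\ \bar\theta\not\equiv0.
\end{cases}
\end{equation}
By the strong maximum principle, $\bar\theta>0$. Unless otherwise indicated, $\int$ is taken over $\T$ and $\iint$ over $(0,T)\times\T$.

\subsection{Stationary solutions of diffusive logistic equations}
When $\int K>0$, the unharvested population has a unique positive steady state \cite{BHR}. We denote it by $\p$ (it is $\overline\theta_K$ in \cite{KMR}):
\begin{equation}\label{Eq:Phi}
-\mu\Delta\p=\p(K-\p)\quad\text{in }\T.
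\end{equation}
Given a continuous $h\geq0$, a \emph{density with fishing rate $h$} is a classical solution of
\begin{equation}\label{Eq:Fish}
\partial_t\theta-\mu\Delta\theta=\theta(K-h-\theta)\quad\text{in }(0,T)\times\T
\end{equation}
which either starts from $\p$, or is positive and independent of time.

\section{Main results}

\subsection{Assumptions}
\begin{definition}
In both systems the fish density is a classical solution. If $\nu>0$, so are $u$ and $m$. If $\nu=0$, then $u$ is a Lipschitz viscosity solution and $m\in C^0([0,T];\mathcal P(\T))$ is a distributional solution. For the product $m\n u$ to be defined, it is understood that $\n u(t,\cdot)$ exists $m(t)$-a.e. for a.e. $t$. The same conventions apply to $\bar u$ and $\bar m$.
\end{definition}

Our assumptions are the following.
\begin{itemize}
\item[$(\mathbf H_K)$] $K$ has H\"older continuous second derivatives and $\int K>0$.
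\item[$(\mathbf H_{\theta_0})$] $\theta_0=\p$, and either \textbf{a)} $d=1$ and $K\geq0$, or \textbf{b)} $\|K-\int K\|_\infty\leq\delta$.
\end{itemize}
They are those of \cite{KMR}, except that the condition $K\geq0$ in \textbf{a)} is not written there. It is needed there too, since the argument invokes a gradient bound from \cite{BHL,MRB}, where resources are non-negative. Theorem \ref{Th:Sign} describes what happens without it.

\subsection{Uniqueness results}\label{Se:Results}
As in \cite{KMR}, the data $K,\mu,\rho$ are fixed before the threshold on $\e$ is chosen.

\begin{theorem}\label{Th:Main}
There is $\delta=\delta(\mu,d)>0$ such that, under $(\mathbf H_K)$ and $(\mathbf H_{\theta_0})$, the following holds for some $\e_0=\e_0(K,\mu,\|\rho\|_\infty)>0$, all $\e\in(0,\e_0)$ and all $\nu\geq0$.
\begin{enumerate}
\item For every $T>0$ and every $m_0$, any two solutions of \eqref{Eq:MFG} have the same $u$, $\theta$ and $\rho\star m$. They coincide if $\nu>0$ or if $m_0$ is absolutely continuous.
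\item Any two solutions of \eqref{Eq:Ergo} have the same $\bar\lambda$, $\bar\theta$ and $\rho\star\bar m$. They coincide if $\nu>0$.
\end{enumerate}
\end{theorem}

For $\nu=0$ this is the usual meaning of uniqueness in first-order MFG \cite{Card}. The wording ``at most one solution'' of \cite{KMR} has to be understood in this way: Remark \ref{Rk:FirstOrder} shows that $\bar u$ and $\bar m$ need not be unique, and neither need $m$ when $m_0$ has atoms.

The theorem follows from a monotonicity estimate for the logistic equation alone.

\begin{proposition}\label{Pr:Mono}
Under the assumptions of Theorem \ref{Th:Main} there are $H,a>0$, depending only on $K$ and $\mu$, such that any two densities $\theta_1,\theta_2$ with fishing rates $0\leq h_1,h_2\leq H$ satisfy
\begin{equation}\label{Eq:Mono}
\frac12\frac{d}{dt}\int\frac{(\theta_1-\theta_2)^2}{\theta_2}+a\int(\theta_1-\theta_2)^2\leq-\int(\theta_1-\theta_2)(h_1-h_2).
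\end{equation}
\end{proposition}

Taking $h_i=\e\rho\star m_i$ and integrating in time gives \cite[Proposition 1]{KMR}, with the constant $a\e$ improved to $a/\e$. The next result deals with the remaining case of \cite[Theorem 2]{KMR}.

\begin{theorem}\label{Th:Sign}
Let $d=1$ and $\theta_0=\p$, with no sign condition on $K$.
\begin{enumerate}
\item If $(\mathbf H_K)$ holds and $\nu>0$, there is $\e_0=\e_0(K,\mu,\rho,\nu)>0$ such that, for $\e<\e_0$, each of \eqref{Eq:MFG} (with any $T$ and $m_0$) and \eqref{Eq:Ergo} has at most one solution.
\item There are $\mu$, $\rho$ and a smooth $K$ with $\int K>0$ such that, for every small $\e>0$:
\begin{itemize}
\item \eqref{Eq:Ergo} has two solutions with different $\bar\theta$, for $\nu=0$ and for all small $\nu>0$;
\item for $\nu=0$ and suitable $m_0$ and $T$, \eqref{Eq:MFG} has two solutions with different $\theta$.
\end{itemize}
\end{enumerate}
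\end{theorem}

\subsection{Long-time behaviour}
The proof of Theorem \ref{Th:Main} also yields the two estimates of \cite[Theorem 4]{KMR}, written here in the original time variable.

\begin{corollary}\label{Co:Long}
In the setting of Theorem \ref{Th:Main}, let $(u^T,m^T,\theta^T)$ solve \eqref{Eq:MFG} and let $(\bar\lambda,\bar u,\bar m,\bar\theta)$ solve \eqref{Eq:Ergo}. For some $C$ independent of $T$,
\[
\iint(\theta^T-\bar\theta)^2\leq C,\qquad \|u^T-\bar\lambda(T-t)\|_\infty\leq C(1+\sqrt T).
\]
\end{corollary}

\subsection{Bibliography and related works}
\paragraph{Harvesting games and comparison with \cite{LMN,AM}}
The second-derivative method of \cite{KMR} comes from Mazari \& Ruiz-Balet \cite{MRB}. Two recent papers are closer to ours. For a local model, Lamonaca, Mazari-Fouquer \& Nadin \cite{LMN} obtain the stationary monotonicity inequality by a short direct computation, provided one harvested state satisfies $\mu|\n\bar\theta|^2\leq4\bar\theta^3$. They then prove convergence to that state with a logarithmic relative entropy. Aihara \& Makida \cite{AM} add the same entropy to the Lasry--Lions cross term, as we do in \eqref{Eq:Master}, and obtain a local turnpike estimate. Their coercivity hypothesis concerns the quadratic form of Lemma \ref{Le:Coercive}, taken at a harvested steady state.

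The use of relative entropy in this model is therefore due to \cite{LMN,AM}. In both papers $\nu>0$ and the reference density is stationary, and neither proves uniqueness for the evolution system. That requires a reference density which moves, and whose derivatives are what \cite{KMR} has to estimate. Our contribution is the observation that these derivatives are absent from the coefficients of the identity \eqref{Eq:Identity}.

\paragraph{Relative entropy and logistic equations}
The identity \eqref{Eq:Identity} is a variant, for two different growth rates, of the general relative entropy computation of Michel, Mischler \& Perthame \cite{MMP}. The one-dimensional gradient bound in Lemma \ref{Le:Coercive} is a weak form of an estimate of Bai, He \& Li \cite{BHL}. We reprove it by an argument that also appears in \cite{LMN}.

\paragraph{Mean Field Games}
Lemma \ref{Le:LL} is the argument of Lasry \& Lions \cite{LL}. For $\nu=0$, \cite{Card,KMR} regularise $m$, whereas we regularise $u$. Theorem \ref{Th:Sign}(1) follows the principle that noise compensates for a weak non-monotone interaction \cite{CP,CCDE}, and uses Kru\v zkov's doubling of variables (see \cite{AC}). The examples in Theorem \ref{Th:Sign}(2) make the coupling attractive on one Fourier mode. Attraction is a known source of non-uniqueness \cite{BF,CCS}.

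\section{Proof of Theorem \ref{Th:Main}: uniqueness results}\label{Se:Proof}

\subsection{Proof of Proposition \ref{Pr:Mono}}
The first lemma is the only estimate we need on harvested densities. It uses neither \textbf{a)} nor \textbf{b)}.

\begin{lemma}\label{Le:Barrier}
A density with fishing rate $0\leq h\leq H<\min\p$ satisfies $(1-H/\min\p)\,\p\leq\theta\leq\p$.
\end{lemma}
\begin{proof}
The ratio $q=\theta/\p$ solves
\[
\partial_tq-\mu\Delta q-2\mu\n\log\p\cdot\n q=q\big(\p(1-q)-h\big).
\]
If $q(0)=1$, compare $q$ with the constant subsolution $1-H/\min\p$ and the supersolution $1$. If $q$ is positive and stationary, evaluate the equation at its minimum and at its maximum.
\end{proof}

The second lemma involves only the fixed function $\p$.

\begin{lemma}\label{Le:Coercive}
There is $\delta(\mu,d)>0$ such that, under $(\mathbf H_K)$ and $(\mathbf H_{\theta_0})$, for some $c_0>0$ and all $w\in H^1(\T)$,
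\[
Q(w):=\int2\mu\p|\n w|^2+\p(3\p-K)w^2\geq c_0\|w\|_{H^1}^2.
\]
\end{lemma}
\begin{proof}
By \eqref{Eq:Phi}, $\p(3\p-K)=2\p^2+\mu\Delta\p$, so that
\begin{equation}\label{Eq:Q}
\tfrac12Q(w)=\int\mu\p|\n w|^2+\p^2w^2-\mu w\n\p\cdot\n w.
\end{equation}
We absorb the last term into the first two.

\emph{Case} \textbf{a)}. The derivative of $\mu\p'^2-\p^3$ is $-\p'\p(\p+2K)$. Hence $\p'=0$ at a maximum point of this function, and $\mu\p'^2\leq\p^3$ everywhere. It follows that $|\mu w\p'w'|\leq\frac12(\mu\p w'^2+\p^2w^2)$.

\emph{Case} \textbf{b)}. Let $M=\max\p$. The maximum principle gives $\min K\leq\p\leq\max K$, so $\mu|\Delta\p|\leq2\delta M$. Moreover $\|\n\p\|_\infty\leq C_d\|\Delta\p\|_\infty$, because the Green function of $\T$ has an integrable gradient. For $\delta=\mu/(8C_d\sqrt d)$ we get $|\n\p|\leq M/(4\sqrt d)$, and so $\p\geq\frac34M$. Next, dividing \eqref{Eq:Phi} by $\p$ gives $\mu\int|\n\p|^2/\p^2=\int\p-\int K\leq M$, whence $\mu\|\n\p\|_2^2\leq M^3$. Write $w=\int w+(w-\int w)$. By the Poincar\'e and Young inequalities,
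\[
\mu\Big|\int w\n\p\cdot\n w\Big|\leq\sqrt{\mu M^3}\,\|w\|_2\|\n w\|_2+\frac{\mu M}{8\pi}\|\n w\|_2^2\leq\frac{M^2}2\|w\|_2^2+\frac{5\mu M}8\|\n w\|_2^2.
\]
Since $\p^2\geq\frac9{16}M^2$ and $\p\geq\frac68M$, the result follows from \eqref{Eq:Q}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Mono}]
Set $D=\partial_t-\mu\Delta$, $r_i=K-h_i-\theta_i$ and $w=\theta_1/\theta_2-1$. From $D\theta_i=r_i\theta_i$ and $\theta_1=\theta_2(1+w)$, the product rule gives
\[
\theta_2Dw-2\mu\n\theta_2\cdot\n w=\theta_1(r_1-r_2),
\]
and then
\[
D(\theta_2w^2)=r_2\theta_2w^2+2w\theta_1(r_1-r_2)-2\mu\theta_2|\n w|^2.
\]
Substitute $w\theta_1=(\theta_1-\theta_2)+\theta_2w^2$ and $(\theta_1-\theta_2)(r_1-r_2)=-\theta_2^2w^2-(\theta_1-\theta_2)(h_1-h_2)$, and integrate over $\T$:
\begin{equation}\label{Eq:Identity}
\boxed{\ \frac d{dt}\int\theta_2w^2+\int\Big(2\mu\theta_2|\n w|^2+\theta_2Vw^2\Big)=-2\int(\theta_1-\theta_2)(h_1-h_2),\ }
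\end{equation}
where
\[
V=2\theta_2-2r_1+r_2=2\theta_1+\theta_2-K+2h_1-h_2.
\]
By Lemma \ref{Le:Barrier}, the coefficients $2\mu\theta_2$ and $\theta_2V$ differ from those of $Q$ by at most $CH$, with $C=C(K,\mu)$. Fix $H<\min\p$ with $CH\leq c_0/2$. By Lemma \ref{Le:Coercive}, the second integral in \eqref{Eq:Identity} is at least $\frac{c_0}2\int w^2$. As $|\theta_1-\theta_2|\leq\|\p\|_\infty|w|$, we obtain \eqref{Eq:Mono} with $a=c_0/(4\|\p\|_\infty^2)$.
\end{proof}

\subsection{Uniqueness for the MFG system}\label{Se:Evol}
We use three classical facts, none of which involves the coupling. Write $F=\rho\star\theta$.
\begin{itemize}
\item[(F1)] The time-dependent Hamilton--Jacobi equation satisfies the comparison principle. In either system, $\n^2u\geq-B\,\mathrm{Id}$ and $|\n u|\leq B$, where $B$ depends only on $d$ and $\|\n^2F\|_\infty$. By semiconvexity, $\n u(t,\cdot)$ is continuous on the set where it exists. For $\nu=0$ see \cite{CS,Card}. For $\nu>0$, apply the maximum principle to $W=\partial^2_{ee}u$, $|e|=1$, which satisfies $-\partial_tW-\nu\Delta W-\n u\cdot\n W\geq W^2-\|\n^2F\|_\infty$.
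\item[(F2)] If $\nu=0$, then $u(0,x)$ is the maximum of $J(\gamma)=\int_0^T(F(t,\gamma)-\frac12|\dot\gamma|^2)\,dt$ over paths with $\gamma(0)=x$. An optimal path solves $\ddot\gamma=-\n F(t,\gamma)$. It satisfies $\dot\gamma=\n u(t,\gamma)$ for $0<t<T$, and also for $t=0$ if $u(0,\cdot)$ is differentiable at $x$ \cite[Chapter 6]{CS}.
\item[(F3)] If $m\in C^0([0,T];\mathcal P(\T))$ solves $\partial_tm+\n\cdot(mv)=0$ with $v$ bounded and Borel, there is a random integral curve $\gamma$ of $v$ such that $\gamma(t)$ has law $m(t)$ for all $t$ \cite[Theorem 8.2.1]{AGS}.
\end{itemize}

We regard a solution of \eqref{Eq:Ergo} as the time-dependent triple $(\bar u+\bar\lambda(T-t),\bar m,\bar\theta)$. Let each of $(u_i,m_i,\theta_i)$, $i=1,2$, be a solution of either system, and let $F_i=\rho\star\theta_i$.

\begin{lemma}\label{Le:LL}
For every $\nu\geq0$,
\[
\iint(F_1-F_2)\,d(m_1-m_2)\geq-\Big[\int(u_1-u_2)\,d(m_1-m_2)\Big]_{t=0}^{t=T}.
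\]
\end{lemma}
\begin{proof}
Let $(\xi_n)$ be standard mollifiers in $x$. The function $\xi_n\star u_i$ and its space derivatives are Lipschitz, so it is an admissible test function for the equation of $m_j$. The equation of $u_i$ holds almost everywhere. Convolving it with $\xi_n$ and completing the square, we find
\begin{equation}\label{Eq:Test}
-\Big[\int\xi_n\star u_i\,dm_j\Big]_0^T=\iint\Big(\xi_n\star F_i-\tfrac12|\n u_j|^2+R^n_{ij}\Big)dm_j,
\end{equation}
where
\[
R_{ij}^n(t,x)=\frac12\int\xi_n(x-y)\,|\n u_i(t,y)-\n u_j(t,x)|^2\,dy\geq0.
\]
By (F1) and dominated convergence, $\iint R_{ii}^n\,dm_i\to0$. Add the two identities with $i=j$, subtract the two with $i\neq j$, discard $R_{12}^n$ and $R^n_{21}$, and let $n\to\infty$.
\end{proof}

Take $\e_0=H/\|\rho\|_\infty$, so that $h_i=\e\rho\star m_i$ lies in $[0,H]$. Since $\rho$ is even,
\[
\int(\theta_1-\theta_2)(h_1-h_2)=\e\int(F_1-F_2)\,d(m_1-m_2).
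\]
Proposition \ref{Pr:Mono} and Lemma \ref{Le:LL} therefore give
\begin{equation}\label{Eq:Master}
a\iint(\theta_1-\theta_2)^2\leq E(0)-E(T),\qquad E:=\int\frac{(\theta_1-\theta_2)^2}{2\theta_2}-\e\int(u_1-u_2)\,d(m_1-m_2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th:Main}(1)]
For two solutions of \eqref{Eq:MFG}, the initial and terminal conditions give $E(0)=0\leq E(T)$. Thus $\theta_1=\theta_2$. Then $h_1=h_2$ by \eqref{Eq:Fish}, and $u_1=u_2=:u$ by comparison. If $\nu>0$, then $m_1$ and $m_2$ solve the same linear parabolic Cauchy problem and are equal.

If $\nu=0$, represent $m_i$ by a random path $\gamma$ as in (F3). Letting $n\to\infty$ in \eqref{Eq:Test} with $j=i$ gives $\mathbb E\,u(0,\gamma(0))=\mathbb E\,J(\gamma)$, so $\gamma$ is almost surely optimal. If $m_0$ is absolutely continuous, $u(0,\cdot)$ is almost surely differentiable at $\gamma(0)$. By (F2), $\gamma$ is then the unique solution of $\ddot\gamma=-\n F(t,\gamma)$ issued from $\gamma(0)$ with velocity $\n u(0,\gamma(0))$. Hence $m_1=m_2$.
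\end{proof}

\subsection{Uniqueness in the ergodic case}\label{Se:Erg}
\begin{proof}[Proof of Theorem \ref{Th:Main}(2)]
For two solutions of \eqref{Eq:Ergo}, $E$ is constant. So \eqref{Eq:Master} gives $\bar\theta_1=\bar\theta_2$, and again $h_1=h_2$. By comparison, $|\bar\lambda_1-\bar\lambda_2|T\leq2\|\bar u_1-\bar u_2\|_\infty$ for all $T$, so $\bar\lambda_1=\bar\lambda_2$. If $\nu>0$, the strong maximum principle shows that $\bar u_1-\bar u_2$ is constant, hence zero, and then $\bar m_i=e^{\bar u_i/\nu}/\int e^{\bar u_i/\nu}$ is determined too.
\end{proof}

\section{Proof of Corollary \ref{Co:Long}}
Apply \eqref{Eq:Master} to one solution of each system. Lemma \ref{Le:Barrier} bounds the first term of $E$, and also $\n^2F_i$, independently of $T$. The second term is at most $\e$ times the oscillation of $u_1-u_2$ in $x$, which is bounded by (F1). This proves the first estimate. By comparison and the Cauchy--Schwarz inequality,
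\[
\|u^T-\bar u-\bar\lambda(T-t)\|_\infty\leq\|\bar u\|_\infty+\|\rho\|_2\int_0^T\|\theta^T(t)-\bar\theta\|_2\,dt\leq C(1+\sqrt T),
\]
which gives the second. \qed

\section{Proof of Theorem \ref{Th:Sign}: sign-changing resources}\label{Se:Sign}
Throughout this section $d=1$.

\subsection{Uniqueness in the second-order case}
\begin{lemma}\label{Le:Decay}
Let $\nu>0$ and $|v|\leq B$. There are $C,\omega>0$, depending only on $\nu$ and $B$, such that every classical solution of $-\partial_s\zeta-\nu\zeta''-v\zeta'=g$ in $(0,t)\times\mathbb T$ satisfies
\[
\|\zeta'(s)\|_\infty\leq C\big(e^{-\omega(t-s)}\|\zeta'(t)\|_\infty+\|g\|_\infty\big).
\]
\end{lemma}
\begin{proof}
Consider $Z=\zeta(s,x)-\zeta(s,y)$ on the periodic strip $0\leq x-y\leq1$. It vanishes on both sides, and $|PZ|\leq2\|g\|_\infty$ for $P=-\partial_s-\nu(\partial_x^2+\partial_y^2)-v(s,x)\partial_x-v(s,y)\partial_y$. Let $\kappa=(B+1)/\nu$, $f(r)=1-e^{-\kappa r}$ and $\omega=2\kappa e^{-\kappa}$. On $[0,1]$ we have $f(1)r\leq f(r)\leq1$ and $P[f(x-y)]\geq-2\nu f''-2Bf'\geq\omega$. The maximum principle gives
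\[
|Z|\leq\Big(e^{-\omega(t-s)}\frac{\|\zeta'(t)\|_\infty}{f(1)}+\frac{2\|g\|_\infty}\omega\Big)f(x-y).
\]
Divide by $x-y$ and let $y\to x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Sign}(1)]
Take two solutions of \eqref{Eq:MFG}. For small $\e$, Lemma \ref{Le:Barrier} gives $\frac34\p\leq\theta_i\leq\p$, and (F1) gives $|u_i'|\leq B$. We claim that
\begin{equation}\label{Eq:Loop}
\begin{gathered}
\|\theta_1-\theta_2\|_\infty\leq C\|h_1-h_2\|_\infty,\qquad \|u_1'-u_2'\|_\infty\leq C\|\theta_1-\theta_2\|_\infty,\\
\|h_1-h_2\|_\infty\leq C\e\|u_1'-u_2'\|_\infty,
\end{gathered}
\end{equation}
with $C$ independent of $T$, $m_0$ and $\e$.

The operator $\partial_t-\mu\partial_x^2-(K-h_1-\theta_1-\theta_2)$ maps $\theta_1-\theta_2$ to $-\theta_2(h_1-h_2)$, and maps $\p$ to a function at least $\p^2/2$. The maximum principle for $(\theta_1-\theta_2)/\p$ gives the first bound. The second is Lemma \ref{Le:Decay} for $\zeta=u_1-u_2$ and $v=(u_1'+u_2')/2$. For the third, fix $(t,x)$ and take $v=u_1'$, $g=0$, $\zeta(t)=\rho(x-\cdot)$. Testing the equations of $m_1$ and $m_2$ with $\zeta$,
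\[
\rho\star(m_1-m_2)(t,x)=\int\zeta(0)\,d(m_1-m_2)(0)+\int_0^t\!\!\int\zeta'(u_1'-u_2')\,dm_2\,ds.
\]
The first term vanishes, and Lemma \ref{Le:Decay} bounds the second.

For two ergodic solutions the same argument applies. The last two bounds then carry additional terms $O(e^{-\omega t})$, which disappear as $t\to\infty$. In both cases \eqref{Eq:Loop} forces $\theta_1=\theta_2$ when $C^3\e<1$, and we conclude as in Sections \ref{Se:Evol} and \ref{Se:Erg}.
\end{proof}

\subsection{Construction of multiple solutions}
Let $\mu=1$, $c(x)=\cos6\pi x$ and $\rho=1+c$. We choose $\p$ first and define $K=\p-\p''/\p$, so that \eqref{Eq:Phi} holds and $\int K=\int\p-\int(\p'/\p)^2$.

\begin{lemma}\label{Le:Env}
There is a smooth, even, $\frac12$-periodic $\p>0$ such that $\int K>0$ and the periodic solution of
\begin{equation}\label{Eq:W}
-(\p^2w')'+\p^3w=\p^2c
\end{equation}
satisfies $\beta:=-\int\p wc>0$.
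\end{lemma}
\begin{proof}
For $\p$ with these symmetries, $w$ is even and $w(\cdot+\frac12)=-w$. We may thus work on $I=(0,\frac14)$ with $w'(0)=w(\frac14)=0$, and $\beta=-4\int_I\p wc$.

We first arrange that $\beta>0$. Let $\p=s\psi$, so that $-(\psi^2w')'+s\psi^3w=\psi^2c$. This problem is coercive up to $s=0$, where it can be integrated explicitly. Hence
\begin{equation}\label{Eq:Limit}
\lim_{s\to0}\int_I\psi wc=\int_I\frac1{\psi(x)^2}\Big(\int_0^x\psi^2c\Big)\Big(\int_0^x\psi c\Big)dx.
\end{equation}
Let $\psi$ equal $\frac43$, $1$ and $\eta$ on $(0,\frac1{12})$, $(\frac1{12},\frac7{36})$ and $(\frac7{36},\frac14)$ respectively. At $x=\frac7{36}$,
\[
6\pi\int_0^x\psi^2c=\tfrac{16}9-\tfrac32>0,\qquad6\pi\int_0^x\psi c=\tfrac43-\tfrac32<0,
\]
so the right-hand side of \eqref{Eq:Limit} tends to $-\infty$ as $\eta\to0$. Fix $\eta>0$ for which it is negative. It stays negative when the even $\frac12$-periodic extension of $\psi$ is slightly mollified. For small $s$, the function $\p_0=s\psi$ then has $\beta>0$.

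We now make $\int K$ positive by adding a narrow peak at $\frac14$, where $c$ vanishes. Let $0\leq\chi\leq1$ be smooth, even, supported in $(-1,1)$ and equal to $1$ near $0$. Set
\[
\p_n(x)=\p_0(x)\,n^{\frac52\chi(n(x-1/4))}\quad\text{on }I,
\]
and extend it by symmetry. Then $\int\p_n\gtrsim n^{3/2}$ and $\int(\p_n'/\p_n)^2=O(n\log^2n)$, so $\int K_n>0$ for large $n$. On $I_n=(\frac14-\frac1n,\frac14)$ we have $\p_nc^2=O(n^{1/2})$. Testing \eqref{Eq:W} with its solution $w_n$ therefore gives
\[
\int_I2\p_n^2w_n'^2+\p_n^3w_n^2\leq\int_I\p_nc^2\leq C.
\]
As $\p_n\geq\p_0$, the sequence $w_n$ is bounded in $H^1(I)$ and $\p_nw_n$ is bounded in $L^2(I)$. Since $\p_n=\p_0$ outside $I_n$, any weak limit of $w_n$ solves the boundary value problem for $\p_0$. Thus $w_n\to w_0$ uniformly, while $\int_{I_n}\p_nw_nc\to0$. So $\beta_n\to\beta_0>0$, and we take $\p=\p_n$ with $n$ large.
\end{proof}

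\begin{proof}[Proof of Theorem \ref{Th:Sign}(2)]
Fix $\p$ as in Lemma \ref{Le:Env}. If $m$ is even, so is the corresponding density $\theta$, and
\begin{equation}\label{Eq:Modes}
\rho\star m=1+\alpha c,\qquad\rho\star\theta=\int\theta+bc,\qquad\text{where }\alpha=\int c\,dm,\quad b=\int\theta c.
\end{equation}
Stationary densities exist and are unique for $\e<\int K$ \cite{BHR}. We claim that in the stationary case, and in the evolution case if $\alpha(0)=0$,
\begin{equation}\label{Eq:Response}
b=\e\beta\alpha+O(\e^2+\e\|\dot\alpha\|_\infty),
\end{equation}
uniformly in time. Let $L=-\partial_x^2-K+2\p$, so that $L\p=\p^2$ and $L(\p w)=\p c$. By Lemma \ref{Le:Barrier}, $(\partial_t+L)(\theta-\p)=-\e(1+\alpha c)\p+O(\e^2)$. Let $\theta^*$ be the density for $\alpha\equiv0$. Then $z=\theta-\theta^*+\e\alpha\p w$ satisfies $(\partial_t+L)z=\e\dot\alpha\p w+O(\e^2)$, with $z(0)=0$ in the evolution case. The maximum principle for $z/\p$ gives $z=O(\e^2+\e\|\dot\alpha\|_\infty)$. Finally $\int\theta^*c=0$ because $\theta^*$ is $\frac12$-periodic. This proves \eqref{Eq:Response}.

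\medskip\noindent\emph{The ergodic system.}
For every $\nu$, one solution is given by $\bar m\equiv1$, $\bar u=0$, and it has $\alpha=b=0$. Fix $\e$ so small that $b>0$ whenever $\alpha\geq\frac12$. If $\nu=0$, a second solution is
\[
\bar m=\delta_0,\qquad\bar\lambda=\int\bar\theta+b,\qquad\bar u=\frac{2\sqrt b}{3\pi}|\cos3\pi x|+\text{const}.
\]
Indeed $\frac12\bar u'^2=b(1-c)$ away from the corners of $\bar u$, these corners are convex, and $\bar u'(0)=0$.

If $\nu>0$, associate with $\alpha\in[\frac12,1]$ the number $b$, and then the positive maximiser $f$ of $\int(bcf^2-2\nu^2f'^2)$ subject to $\int f^2=1$. It is even, and $A(\alpha)=\int cf^2$ is continuous in $\alpha$, with $A(1)<1$. As $\nu\to0$ the maximum tends to $b$, so $A(\frac12)\to1$. For small $\nu$, $A$ thus has a fixed point in $(\frac12,1)$. It gives the second solution $\bar m=f^2$, $\bar u=2\nu\log f+\text{const}$.

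\medskip\noindent\emph{The evolution system.}
Let $\nu=0$ and $m_0=\frac12(\delta_{1/12}+\delta_{-1/12})$. As $c(\frac1{12})=0$, the choice $m\equiv m_0$ gives a solution for every $T$, with $\alpha=b=0$ and $u$ independent of $x$. We look for a second one of the form
\[
m(t)=\tfrac12(\delta_{X(t)}+\delta_{-X(t)}),\qquad X(t)=\frac1{12}-\frac{Y(\tau)}{6\pi},\qquad\tau=\sqrt\e\,t,
\]
so that $\alpha=\sin Y$. Solve \eqref{Eq:Fish}, with $h=\e(1+\alpha c)$, forward in time together with $\ddot X=-bc'(X)$, that is,
\[
Y_{\tau\tau}=-36\pi^2\,\frac b\e\cos Y,\qquad Y(0)=0,\quad Y_\tau(0)=\e^{1/4}.
\]
This semilinear Cauchy problem has a global solution, since Lemma \ref{Le:Barrier} bounds $\theta$ and gives $b=O(\e)$. Let $\Omega=6\pi\sqrt\beta$. For $\tau\leq\pi/\Omega$ we have $\dot\alpha=O(\sqrt\e)$, so \eqref{Eq:Response} yields
\[
Y_{\tau\tau}=-\Omega^2\sin Y\cos Y+O(\sqrt\e).
\]
By Gr\"onwall's lemma, $\e^{-1/4}Y\to\Omega^{-1}\sin\Omega\tau$ in $C^1([0,\pi/\Omega])$ as $\e\to0$. For small $\e$ there is therefore $T\in(0,\pi/(\Omega\sqrt\e))$ with $\dot X(T)=0$, and $b=O(\e^{5/4})$ on $[0,T]$.

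In particular $36\pi^2\|b\|_\infty T^2<1$, which makes $J$ strictly concave on paths with a given starting point. The paths $\pm X$ are critical points of $J$, hence optimal. Let $u$ be the value function for $F=\rho\star\theta$. By (F2), $(u,m,\theta)$ solves \eqref{Eq:MFG}, and $\theta\neq\theta^*$ because $\alpha\not\equiv0$.
\end{proof}

\begin{remark}[The meaning of uniqueness when $\nu=0$]\label{Rk:FirstOrder}
Keep $\mu=1$ and $\rho=1+c$, but take $\p=1-sc$ with $s>0$ small. Then $K$ satisfies both \textbf{a)} and \textbf{b)}, and $b=-s/2+O(\e)<0$ in \eqref{Eq:Modes}.

In \eqref{Eq:Ergo}, the measures $\delta_{1/2}$ and $\frac12(\delta_{1/6}+\delta_{-1/6})$ both have $\alpha=-1$. Each forms a solution together with $\bar u=\frac{2\sqrt{|b|}}{3\pi}|\sin3\pi x|+\text{const}$. Each also forms a solution with the even function $\bar u$ such that $\bar u'=2\sqrt{|b|}\,|\cos3\pi x|$ on $(0,\frac12)$. So neither $\bar m$ nor $\bar u$ is unique.

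For $m_0=\frac12(\delta_{1/3}+\delta_{-1/3})$ and large $T$, \eqref{Eq:MFG} cannot have exactly one solution. Such a solution would be even and, by Section \ref{Se:Evol}, represented by a random optimal path $\gamma$. This path is not constant, since $\pm\frac13$ minimise $F$ and $T$ is large. Set $\ell=|\gamma-\gamma(0)|$. As $c$ is even and $\frac13$-periodic, the four paths $\pm\frac13\pm\ell$ are optimal. Giving equal weights to $\pm(\frac13+\ell)$, or to $\pm(\frac13-\ell)$, produces two even flows of measures with the original $\alpha$. Both solve \eqref{Eq:MFG} with the original $(u,\theta)$, and they differ for small $t>0$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AM} M. Aihara and S. Makida. Local turnpike property for a three-component mean field game system arising from a resource harvesting model. arXiv:2611.10763, 2026.
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2nd edition, 2008.
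\bibitem{AC} B. Andrews and J. Clutterbuck. Time-interior gradient estimates for quasilinear parabolic equations. arXiv:1306.1281.
\bibitem{BHL} X. Bai, X. He and F. Li. An optimization problem and its application in population dynamics. \emph{Proc. Amer. Math. Soc.} 144:2161--2170, 2016.
\bibitem{BF} M. Bardi and M. Fischer. On non-uniqueness and uniqueness of solutions in finite-horizon mean field games. \emph{ESAIM Control Optim. Calc. Var.} 25, 2019.
\bibitem{BHR} H. Berestycki, F. Hamel and L. Roques. Analysis of the periodically fragmented environment model: I. Species persistence. \emph{J. Math. Biol.} 51:75--113, 2005.
\bibitem{CS} P. Cannarsa and C. Sinestrari. \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}. Birkh\"auser, 2004.
\bibitem{Card} P. Cardaliaguet. Long time average of first order mean field games and weak KAM theory. \emph{Dyn. Games Appl.} 3:473--488, 2013.
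\bibitem{CCS} R. Carmona, Q. Cormier and H. M. Soner. Synchronization in a Kuramoto mean field game. \emph{Comm. Partial Differential Equations} 48, 2023.
\bibitem{CCDE} A. Cecchin, G. Conforti, A. Durmus and K. Eichinger. The exponential turnpike phenomenon for mean field game systems: weakly monotone drifts and small interactions. arXiv:2409.09193, 2024.
\bibitem{CP} M. Cirant and A. Porretta. Long time behaviour and turnpike solutions in mildly non-monotone mean field games. arXiv:2101.09965, 2021.
\bibitem{KMR} Z. Kobeissi, I. Mazari-Fouquer and D. Ruiz-Balet. Mean-field games for harvesting problems: Uniqueness, long-time behaviour and weak KAM theory. arXiv:2406.06057, 2024. Statements and numbering refer to the arXiv text.
\bibitem{LMN} G. Lamonaca, I. Mazari-Fouquer and G. Nadin. Uniqueness and attractiveness of stationary solutions in a harvesting mean field game. arXiv:2610.35202, 2026.
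\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2:229--260, 2007.
\bibitem{MRB} I. Mazari and D. Ruiz-Balet. Spatial ecology, optimal control and game theoretical fishing problems. arXiv:2203.11844, 2022.
\bibitem{MMP} P. Michel, S. Mischler and B. Perthame. General relative entropy inequality: an illustration on growth models. \emph{J. Math. Pures Appl.} 84:1235--1260, 2005.
\end{thebibliography}

\end{document}
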